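\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\calclayout
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Kiso}{K_1^{iso}}
\newcommand{\nt}{\tau^{NEW}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

\begin{document}

\title{Absolute Whitehead Torsion by Stable Isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the composition, sum and exact sequence formulae
for Korzeniewski's absolute Whitehead torsion, in the group $\Kiso(\bA)$ of
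any additive category $\bA$. A chain equivalence is replaced by an
isomorphism by adding contractible complexes, which can be rearranged
without creating signs. The duality and cobordism formulae for symmetric
Poincar\'e complexes follow, and the sign term is then computed by linear
algebra over $\R$.
\end{abstract}

\maketitle

\section*{Introduction}

A chain equivalence $f:C\to D$ of finite based free complexes over a ring
$R$ has a contractible mapping cone $\CC(f)$, to which Whitehead's
construction \cite{W} assigns a torsion in $K_1(R)$. This torsion is additive
under composition only up to $\tau(-1)$. Ranicki \cite{R1} corrected the sign
for complexes of Euler characteristic zero. Korzeniewski \cite{K} treated all
finite complexes in an additive category $\bA$, by attaching a sign to each
complex and defining
\[\nt(f)=\nt(\CC(f))\in\Kiso(\bA).\]
His basic theorem \cite[Proposition 13]{K} says that $\nt$ is a homotopy
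invariant which obeys exact formulae for composites, sums and short exact
sequences. He goes on to determine its behaviour under duality and on
symmetric Poincar\'e complexes, and its value over $\Z$
\cite[Propositions 16, 26, 37]{K}. These results are used in \cite{HKR} to
show that the signature of a fibre bundle is multiplicative mod 4.

The proof of the basic theorem in \cite{K} takes from \cite{R1} a formula for
extensions of contractible complexes and a list of sign identities. It then
compares exact sequences of mapping cones, following the signs through each
suspension and rearrangement. There is a parallel theory of determinant
functors, due to Knudsen and Mumford \cite{KM}. These are extended to
complexes by a long direct computation in \cite{Kn}, and by means of the
Gillet--Waldhausen theorem in \cite{MTW}.

Our aim is to prove the four propositions of \cite{K} just mentioned without
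this machinery. We retain only the parity of the degree, and we add
contractible complexes $P,Q$ so that $f$ becomes the top left entry of a chain
\emph{isomorphism} $F:C\oplus P\to D\oplus Q$. Gaussian elimination shows that
for every such $F$
\[\nt(f)=t(F)+\nt(P)-\nt(Q),\]
where $t(F)$ is the torsion of the even part of $F$ minus that of the odd
part, corrected by the signs of the complexes. The formulae to be proved are
evident for isomorphisms. In reducing to that case one only ever moves a
contractible summand, and this produces no sign. The mapping cone is visited
once, to check that the invariant is the one defined in \cite{K}.

The invariant, its signs and the statements are Korzeniewski's. That a chain
equivalence becomes an isomorphism after adding contractible complexes is an
old idea, familiar from simple homotopy theory \cite{W,Co} and from stable
categories \cite{He}. Determinants of $\Z_2$-graded complexes of vector spaces
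are also well known, see for example \cite{Ka}. What is contributed here is the
use of these devices to remove the sign calculations. No result of \cite{K} or
\cite{R1} is assumed.

Section \ref{s:main} contains the whole proof of the basic theorem, and
section \ref{s:dual} deduces the duality formulae. Section \ref{s:poin} treats
Poincar\'e complexes by computing the torsion of a hyperbolic matrix. In
section \ref{s:sign} the same computation gives the sign term, for which
\cite{K} uses the symmetric and round $L$-groups of $\Z$ and a theorem of
\cite{HKR}. We do not discuss the product formula or the examples of \cite{K}.

\tableofcontents

\section{Contractible complexes, stable isomorphisms and chain equivalences.}
\label{s:main}

In this section $\bA$ is any additive category. We write direct sums without
brackets, as in \cite{K}, taking $\oplus$ to be strictly associative and
unital. Chain complexes are bounded, and may be nonzero in negative degrees.

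\subsection{Signs.}

\begin{defin}
The abelian group $\Kiso(\bA)$ is generated by symbols $\tau(u)$, one for each
isomorphism $u$ in $\bA$, subject to
\[\tau(u'u)=\tau(u)+\tau(u'),\qquad \tau(u\oplus u')=\tau(u)+\tau(u').\]
We write $\epsilon(M,N)$ for the torsion of the interchange
$M\oplus N\to N\oplus M$. A \emph{sign} is an element of the subgroup
generated by the $\epsilon(M,N)$.
\end{defin}

The following facts are standard.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item The torsion of a triangular matrix with invertible diagonal entries is
the sum of the torsions of those entries.
\item $\epsilon$ is a skew-symmetric bilinear pairing on $K_0(\bA)$, and
$\epsilon(M,M)=\tau(-1_M)$.
\item If $x,y:M\to M$ satisfy $yx=0$ then $\tau(1+xy)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat elementary matrices, and these are stably
commutators: $e_{12}(x)\oplus1=[e_{13}(x),e_{32}(1)]$, and similarly for
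$e_{21}(x)$.

(2) Interchanges are natural, their inverses are interchanges, and a sum can be
moved one summand at a time. The last claim holds because
$e_{12}(1)e_{21}(-1)e_{12}(1)$ is the interchange followed by $1\oplus-1$.

(3) The map $1+xy$ has inverse $1-xy$. Apply (1) to
\[\mat1x01\mat10y1=\mat10y1\mat{1+xy}x01.\qedhere\]
\end{proof}

\subsection{Signed complexes.}

We recall the definitions of \cite{K}. Write $C_+$ and $C_-$ for the sums of
the even and of the odd chain objects of $C$, in increasing order of degree.
Put $\chi C=[C_+]-[C_-]\in K_0(\bA)$, and let $\sigma$ be $\pm1$ on $C_\pm$.

\begin{defin}\label{d:K}
\begin{enumerate}
\item A \emph{signed complex} is a chain complex $C$ together with a sign
$\eta_C$. Its suspension, $(SC)_r=C_{r-1}$, has the same differential and the
sign $-\eta_C$. A sum has the sign
\[\eta_{C\oplus D}=\eta_C+\eta_D+\epsilon(C_-,\chi D)-\beta(C,D),\]
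where $\beta(C,D)=\sum(-1)^i\epsilon(C_i,D_j)$, summed over $i>j$ with $i-j$
even.
\item A \emph{graded isomorphism} $u:C\to D$ is a family of isomorphisms
$C_r\to D_r$, not required to commute with $d$. Its torsion (written
$\nt_{iso}$ in \cite{K}) is
\[t(u)=\tau(u_+)-\tau(u_-)+\eta_D-\eta_C.\]
\item A sequence of chain maps
$\EE:0\to A\xrightarrow{i}B\xrightarrow{j}C\to0$ is \emph{short exact} if
$ji=0$ and $j$ has a graded section $k$ for which $(i\;k):A\oplus C\to B$ is
a graded isomorphism. Put $t(\EE)=t(i\;k)$. Another choice of $k$ changes
$(i\;k)$ by an elementary matrix, so gives the same value.
\item If $C$ has a contraction $\Gamma$, that is $d\Gamma+\Gamma d=1$, then
\[\nt(C)=\tau(d+\Gamma:C_-\to C_+)+\eta_C.\]
\item The \emph{mapping cone} $\CC(f)$ of $f:C\to D$ is $D\oplus SC$, with the
sign of that sum and the differential $d(y,x)=(dy+f\sigma x,dx)$. For a chain
equivalence, $\nt(f)=\nt(\CC(f))$.
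\end{enumerate}
\end{defin}

\subsection{Periodic complexes.}

It is easier to work with parity alone.

\begin{defin}
A \emph{periodic complex} $X$ consists of objects $X_+,X_-$, maps
$d:X_\pm\to X_\mp$ with $d^2=0$, and a sign $\eta_X$. Graded maps and chain maps
preserve parity, and homotopies reverse it. We put
\[SX=(X_-,X_+,d,-\eta_X),\qquad
\eta_{X\oplus Y}=\eta_X+\eta_Y+\epsilon(X_-,\chi Y).\]
This sum is associative, by bilinearity. The torsions $t(u)$ and $t(\EE)$ and
the mapping cone are defined as in definition \ref{d:K}.
\end{defin}

\begin{lemma}\label{l:iso}
\begin{enumerate}
\item $t$ is additive under composition. A triangular map
$X\oplus X'\to Y\oplus Y'$ whose diagonal entries are graded isomorphisms
$u,u'$ has torsion $t(u)+t(u')$.
\item The interchange $X\oplus Y\to Y\oplus X$ has torsion
$\epsilon(\chi X,\chi Y)$, and $t(-1_X)=\epsilon(\chi X,\chi X)$.
\end{enumerate}
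\end{lemma}

\begin{proof}
Part (1) follows from lemma \ref{l:basic}(1), since
$\epsilon(X_-,\chi X')=\epsilon(Y_-,\chi Y')$. By lemma \ref{l:basic}(2) the
two torsions in part (2) are
\begin{align*}
\epsilon(X_+,Y_+)-\epsilon(X_-,Y_-)+\epsilon(Y_-,\chi X)-\epsilon(X_-,\chi Y)
&=\epsilon(\chi X,\chi Y),\\
\epsilon(X_+,X_+)+\epsilon(X_-,X_-)&=\epsilon(\chi X,\chi X).\qedhere
\end{align*}
\end{proof}

Let $P$ be a periodic complex with a contraction $\Gamma$. Then $d\Gamma d=d$,
so $d\Gamma$ and $\Gamma d$ are complementary idempotents, and
$\Gamma d\Gamma$ is a contraction of square zero. Choosing $\Gamma$ with
$\Gamma^2=0$ we have $(d+\Gamma)^2=1$, and we define $\nt(P)$ by the formula of
definition \ref{d:K}(4). We define $\nt(f)=\nt(\CC(f))$ as before.

Note that $\chi P=0$. Thus $\eta_{X\oplus P}=\eta_X+\eta_P$, and
\emph{moving $P$ past any other summand has torsion zero.}

\begin{lemma}\label{l:con}
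Let $P,Q$ be contractible periodic complexes.
\begin{enumerate}
\item $\nt(P)$ does not depend on the square zero contraction.
\item $\nt(P\oplus Q)=\nt(P)+\nt(Q)$, and $t(u)=\nt(Q)-\nt(P)$ for every chain
isomorphism $u:P\to Q$.
\item $\CC(1_X)$ is contractible and $\nt(\CC(1_X))=0$, for any $X$.
\item Given a short exact sequence $0\to A\to B\to C\to0$, every chain map
$P\to C$ lifts to a chain map $P\to B$, and every chain map $A\to P$ extends to
a chain map $B\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma,\Gamma'$ be two choices and put $w=d\Gamma+\Gamma'd$. Then
\[w(d+\Gamma)=d+\Gamma'd\Gamma=(d+\Gamma')w.\]
Now $w=1+y$ with $y=(\Gamma'-\Gamma)d$. Put $x=d\Gamma$. Then $yx=0$, and
$xy=y$ because $dy=0$. So $\tau(w_\pm)=0$ by lemma \ref{l:basic}(3).

(2) Use the contractions $\Gamma_P\oplus\Gamma_Q$ and $u\Gamma_Pu^{-1}$.

(3) Take $\Gamma(x,x')=(0,\sigma x)$. Then
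$d+\Gamma:X_-\oplus X_+\to X_+\oplus X_-$ is
\[\mat d1{-1}d=\mat10d1\mat01{-1}0\mat10d1,\]
with torsion $\epsilon(X_-,X_+)-\epsilon(X_-,X_-)=\epsilon(X_-,\chi X)$. The
sign of $X\oplus SX$ is $-\epsilon(X_-,\chi X)$.

(4) Let $k:C\to B$ and $\rho:B\to A$ be graded splittings. A lift of
$y:P\to C$ is $dh+hd$ with $h=ky\Gamma$. An extension of $x:A\to P$ is $dh+hd$
with $h=\Gamma x\rho$.
\end{proof}

A signed complex $C$ \emph{folds} to the periodic complex
$\widehat C=(C_+,C_-,d,\eta_C)$. Folding commutes with $S$ and does not change
the torsion of a graded isomorphism.

\begin{lemma}\label{l:fold}
The shuffle $\pi:\widehat C\oplus\widehat D\to\widehat{C\oplus D}$ has
$t(\pi)=0$. Folding preserves the torsions of short exact sequences, of
contractible complexes and of chain equivalences.
\end{lemma}

\begin{proof}
The shuffle moves $C_i$ past $D_j$ when $i>j$ and $i-j$ is even. So
$\tau(\pi_+)-\tau(\pi_-)=\beta(C,D)$, which cancels the $-\beta(C,D)$ in
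$\eta_{C\oplus D}$. This also deals with short exact sequences. If $\Gamma$ is
any contraction of $C$ and $\gamma=\Gamma d\Gamma$, then
$(d+\Gamma)(d+\gamma)=1+\Gamma\gamma$ is unitriangular, since $\Gamma\gamma$
raises degree. Hence $\nt(C)=\nt(\widehat C)$. Finally $\pi$ is a chain
isomorphism $\CC(\widehat f)\to\widehat{\CC(f)}$, and lemma \ref{l:con}(2)
applies.
\end{proof}

\subsection{Stable isomorphisms.}

\begin{defin}
A \emph{stable isomorphism} between periodic complexes $X$ and $Y$ is a chain
isomorphism $F:X\oplus P\to Y\oplus Q$ with $P,Q$ contractible. Its
\emph{corner} is the matrix entry $F_{11}:X\to Y$, and its \emph{torsion} is
\[v(F)=t(F)+\nt(P)-\nt(Q).\]
\end{defin}

Given a second stable isomorphism $G:Y\oplus P'\to Z\oplus Q'$, let $G*F$ be the
composite
\[X\oplus P\oplus P'\xrightarrow{F\oplus1}Y\oplus Q\oplus P'\longrightarrow
Y\oplus P'\oplus Q\xrightarrow{G\oplus1}Z\oplus Q'\oplus Q.\]
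The interchange in the middle has torsion zero, so
\begin{equation}\label{e:comp}
(G*F)_{11}=G_{11}F_{11},\qquad v(G*F)=v(F)+v(G).
\end{equation}

\begin{lemma}\label{l:key}
The torsion $v(F)$ depends only on the chain homotopy class of the corner
$F_{11}$.
\end{lemma}

\begin{proof}
Suppose first that $X=Y$ and $F_{11}=1$. Clearing the first column of $F$ shows
that $u=F_{22}-F_{21}F_{12}:P\to Q$ is a chain isomorphism with $t(u)=t(F)$. So
$v(F)=0$ by lemma \ref{l:con}(2).

Suppose next that $1-F_{11}=dh+hd$. This map factors as $ba$ through the
contractible complex $N=\CC(1_X)$, by the chain maps
\[a(x)=(x,0),\qquad b(x,x')=(dh+hd)x+h\sigma x'.\]
The stable isomorphism
\[e_{13}(b)\,(F\oplus1_N)\,e_{31}(a):X\oplus P\oplus N\to X\oplus Q\oplus N\]
has torsion $v(F)$ and corner $F_{11}+ba=1$. So again $v(F)=0$.

In general $(F^{-1})_{11}F_{11}\simeq1$, because the difference factors through
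$Q$. If $F'_{11}\simeq F_{11}$, the corner of $F^{-1}*F'$ is therefore homotopic
to $1$, and \eqref{e:comp} gives $0=v(F^{-1}*F')=v(F')-v(F)$.
\end{proof}

\begin{lemma}\label{l:exist}
Every chain equivalence $f:X\to Y$ of periodic complexes is the corner of a
stable isomorphism $F$ with $v(F)=\nt(f)$.
\end{lemma}

\begin{proof}
The cone of $f$ is contractible for the usual reason. Namely, if
$1-gf=dh+hd$ and $1-fg=dh'+h'd$, then $H(y,x)=(h'y,\sigma gy+hx)$ makes
$dH+Hd$ a unitriangular automorphism of $\CC(f)$. In particular
$\chi X=\chi Y$. Consider the short exact sequence
\begin{gather*}
0\to X\xrightarrow{i}Y\oplus\CC(1_X)\xrightarrow{j}\CC(f)\to0,\\
i(x)=(fx,-x,0),\qquad j(y,x,x')=(y+fx,x').
\end{gather*}
With the graded section $k(y,x')=(y,0,x')$ we have
\[(i\;k)=\mat f1{-1}0\oplus1_{SX}.\]
By lemma \ref{l:iso} this has torsion
$\epsilon(\chi X,\chi Y)+\epsilon(\chi X,\chi X)=0$. By lemma \ref{l:con}(4),
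$j$ also has a section $k'$ which is a chain map. Then
\[F=(i\;k'):X\oplus\CC(f)\to Y\oplus\CC(1_X)\]
is a stable isomorphism with corner $f$ and $t(F)=0$. Lemma \ref{l:con}(3)
gives $v(F)=\nt(\CC(f))$.
\end{proof}

\subsection{Chain equivalences.}

The last two lemmas say that
\begin{equation}\label{e:main}
\nt(f)=v(F)\quad\text{for every stable isomorphism $F$ with }F_{11}\simeq f.
\end{equation}
Taking $P=Q=0$ shows that $\nt(f)=t(f)$ for a chain isomorphism. We can now
prove the basic theorem.

\begin{prop}[{\cite[Proposition 13]{K}}]\label{p:main}
The following hold in $\Kiso(\bA)$, both for signed complexes and for periodic
complexes.
\begin{enumerate}
\item $\nt(gf)=\nt(f)+\nt(g)$ for chain equivalences $f:C\to D$, $g:D\to E$.
\item $\nt(f)=\nt(D)-\nt(C)$ for any chain map $f:C\to D$ of contractible
complexes.
\item Chain homotopic chain equivalences have the same torsion.
\item If $a,b,c$ are chain equivalences in a commutative diagram
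\[\xymatrix{
\EE:\ 0\ar[r]&A\ar[r]^i\ar[d]_a&B\ar[r]^j\ar[d]_b&C\ar[r]\ar[d]_c&0\\
\EE':\ 0\ar[r]&A'\ar[r]^{i'}&B'\ar[r]^{j'}&C'\ar[r]&0}\]
with short exact rows, then
\[\nt(b)=\nt(a)+\nt(c)-t(\EE)+t(\EE').\]
\item $\nt(f\oplus f')=\nt(f)+\nt(f')$ for chain equivalences $f,f'$.
\item If $\EE:0\to A\xrightarrow{f}B\to C\to0$ is short exact and $C$ is
contractible, then $\nt(f)=t(\EE)+\nt(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
By lemma \ref{l:fold} we may assume that the complexes are periodic.
\begin{enumerate}
\item Combine \eqref{e:comp} and \eqref{e:main}.
\item Apply \eqref{e:main} to the interchange $C\oplus D\to D\oplus C$, whose
corner is $0\simeq f$.
\item This is contained in \eqref{e:main}.
\item After choosing graded splittings of the rows, $b$ is triangular with
diagonal entries $a,c$. So if $a,c$ are isomorphisms then $b$ is one too, and
the formula is lemma \ref{l:iso}(1).

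In general, choose stable isomorphisms $F:A\oplus P\to A'\oplus Q$ and
$G:C\oplus P'\to C'\oplus Q'$ with corners $a$ and $c$. Enlarge $\EE$ to
\[0\to A\oplus P\to B\oplus P\oplus P'\to C\oplus P'\to0,\]
and enlarge $\EE'$ in the same way by $Q,Q'$. The torsions of the rows are
unchanged, since only contractible summands have to be moved. By lemma
\ref{l:con}(4) there are chain maps $x:B\to Q$ and $y:P'\to B'$ with
$xi=F_{21}$ and $j'y=G_{12}$. Put
\[H=\begin{pmatrix}b&i'F_{12}&y\\ x&F_{22}&0\\ G_{21}j&0&G_{22}\end{pmatrix}
:B\oplus P\oplus P'\to B'\oplus Q\oplus Q'.\]
Then $(F,H,G)$ is a map between the enlarged rows. By the first case $H$ is an
isomorphism and $t(H)=t(F)+t(G)-t(\EE)+t(\EE')$. Add
$\nt(P\oplus P')-\nt(Q\oplus Q')$ to both sides and use \eqref{e:main}.
\item Apply (4) to the two direct sum sequences, which have torsion zero.
\item By lemma \ref{l:con}(4) the section $k$ can be taken to be a chain map.
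Apply \eqref{e:main} to $(f\;k):A\oplus C\to B$.\qedhere
\end{enumerate}
\end{proof}

\section{Absolute torsion and duality.}\label{s:dual}

In this section $\bA$ has an involution $*$. As in the calculations of
\cite{K}, we identify $M^{**}$ with $M$ and $(M\oplus N)^*$ with
$M^*\oplus N^*$. The involution on $\Kiso(\bA)$ is $\tau(u)^*=\tau(u^*)$, so
that $\epsilon(M,N)^*=\epsilon(N^*,M^*)$.

Write $C^q=C_q^*$. The dual $C^{n-*}$ of a signed complex has $C^{n-r}$ in degree
$r$, with differential $(-1)^rd^*$ there. Its sign is
\begin{gather*}
\eta_{C^{n-*}}=(-1)^{n+1}\bigl(\eta_C+\beta(C,C)\bigr)^*+\alpha_n(C),\\
\alpha_n(C)=\sum_{q\equiv n+2,\,n+3\ (\mathrm{mod}\ 4)}\epsilon(C^q,C^q).
\end{gather*}
The dual $f^{n-*}$ of a chain map has components $f_q^*$. The \emph{transpose}
of $f:C^{n-*}\to D$ is the map $Tf:D^{n-*}\to C$ with components
$(-1)^{pq}f^*:D^q\to C_p$, where $p+q=n$. We shall prove:

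\begin{prop}[{\cite[Proposition 16]{K}}]\label{p:dual}
\begin{enumerate}
\item If $C$ is contractible then $\nt(C^{n-*})=(-1)^{n+1}\nt(C)^*$.
\item If $f:C\to D$ is a chain equivalence then $\nt(f^{n-*})=(-1)^n\nt(f)^*$.
\item If $f:C^{n-*}\to D$ is a chain equivalence then
\[\nt(Tf)=(-1)^n\nt(f)^*+\tfrac{n(n+1)}2\,\epsilon(\chi C,\chi C).\]
\end{enumerate}
\end{prop}

For periodic complexes no correction terms are needed. Put
\[X^\vee=S^n(X_+^*,X_-^*,d^*,-\eta_X^*),\]
and let $u^\vee:Y^\vee\to X^\vee$ be the dual of $u:X\to Y$. Then
$X^{\vee\vee}=X$. The next lemma accounts for the terms $\alpha_n$ and $\beta$
above. Let $s_r=(-1)^{r(r+1)/2}$.

\begin{lemma}\label{l:theta}
Multiplying $C^{n-r}$ by $s_r$ and reversing the order of the summands defines a
natural chain isomorphism $\theta_C:\widehat{C^{n-*}}\to\widehat C^{\,\vee}$
with $t(\theta_C)=0$.
\end{lemma}

\begin{proof}
It is a chain map since $(-1)^rs_{r-1}=s_r$. We have $s_r=-1$ exactly when
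$r\equiv1,2\pmod4$, so the multiplications contribute $\alpha_n(C)$ to the
torsion. The reversal contributes
\[\sum_{q>q',\ q-q'\text{ even}}(-1)^{n-q}\epsilon(C^q,C^{q'})
=(-1)^{n+1}\beta(C,C)^*.\]
The sum of these two terms is $\eta_{C^{n-*}}-\eta_{\widehat C^\vee}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:dual}]
Let $u$ be a graded isomorphism and $P$ a contractible periodic complex. From the
definitions, using $(d+\Gamma)^2=1$ and $\chi P=0$,
\begin{gather*}
t(u^\vee)=(-1)^nt(u)^*,\qquad\nt(P^\vee)=(-1)^{n+1}\nt(P)^*,\\
(X\oplus P)^\vee=X^\vee\oplus P^\vee\quad\text{(with the same sign)}.
\end{gather*}
So if $F$ is a stable isomorphism with corner $g$, then $F^\vee$ is one with
corner $g^\vee$, and $v(F^\vee)=(-1)^nv(F)^*$. By \eqref{e:main},
$\nt(g^\vee)=(-1)^n\nt(g)^*$. Parts (1) and (2) now follow from lemma
\ref{l:theta}.

For (3) put $g=\widehat f\,\theta_C^{-1}$. The components $D^q\to C_p$ of
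$g^\vee$ and of $\widehat{Tf}\,\theta_D^{-1}$ are $s_qf^*$ and
$(-1)^{pq}s_pf^*$ respectively. Since $(-1)^{pq}s_ps_q=s_n$, we obtain
$\widehat{Tf}\,\theta_D^{-1}=s_ng^\vee$. Now use
$t(-1_{\widehat C})=\epsilon(\chi C,\chi C)$.
\end{proof}

\section{Symmetric Poincar\'e complexes}\label{s:poin}

In this section $\bA$ is the category of based finitely generated free modules
over a ring with involution $R$ for which rank is well defined. Torsions are
taken in $K_1(R)$. Here $\epsilon(M,N)=\rk M\cdot\rk N\cdot\tau(-1)$, so signs
have order at most two and are fixed by the involution.

We need only the following parts of the definitions in \cite{R2}, with the
conventions of \cite{K}. An $n$-dimensional symmetric complex $(C,\phi)$ includes
a chain map $\phi_0:C^{n-*}\to C$ with $\phi_0\simeq T\phi_0$. It is
\emph{Poincar\'e} if $\phi_0$ is a chain equivalence, and then
\[\nt(C,\phi)=\nt(\phi_0)\in K_1(R).\]
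A homotopy equivalence $(C,\phi)\to(C',\phi')$ includes a chain equivalence $f$
with $\phi_0'\simeq f\phi_0f^{n-*}$. The boundary of an $(n+1)$-dimensional
symmetric complex $(D,\psi)$ is an $n$-dimensional Poincar\'e complex with
$\partial D_r=D_{r+1}\oplus D^{n+1-r}$ and
\begin{equation}\label{e:bdy}
\partial\psi_0=\mat{\pm T\psi_1}{(-1)^{r(n+1)}}10:
D^{n+1-r}\oplus D_{r+1}\to D_{r+1}\oplus D^{n+1-r}.
\end{equation}

\begin{lemma}\label{l:hyp}
\begin{enumerate}
\item The torsion of a chain equivalence or graded isomorphism $C^{n-*}\to C$
does not depend on $\eta_C$.
\item The identity $(L\oplus K)^{n-*}\to L^{n-*}\oplus K^{n-*}$ has torsion
$n\,\chi L\,\chi K\,\tau(-1)$.
\item If $a:L^{n-*}\to K$ is a graded isomorphism, then any graded map of the form
\[\varphi=\mat{\ast}{Ta}{a}{0}:(L\oplus K)^{n-*}\to L\oplus K\]
is a graded isomorphism, with
\[t(\varphi)=t(a)+(-1)^nt(a)^*+\tfrac{(n+1)(n+2)}2\,\chi L\,\tau(-1).\]
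\end{enumerate}
\end{lemma}

\begin{proof}
(1) The signs enter only through
$\eta_C-\eta_{C^{n-*}}=\beta(C,C)+\alpha_n(C)$.

(2) By lemmas \ref{l:fold} and \ref{l:theta} we may instead compare
$(X\oplus Y)^\vee$ with $X^\vee\oplus Y^\vee$ for periodic $X,Y$. Their signs
differ by $(\rk X_-+\rk(X^\vee)_-)\,\chi Y\,\tau(-1)$. The bracket is congruent
mod 2 to $n\chi X$.

(3) After interchanging $L$ and $K$ in the target, $\varphi$ is triangular with
diagonal entries $a,Ta$. Since $\chi K=\pm\chi L$, part (2) and lemma \ref{l:iso}
give
\[t(\varphi)=t(a)+t(Ta)+(n+1)\,\chi L\,\tau(-1).\]
Now apply proposition \ref{p:dual}(3), giving $L$ and $K$ the zero differential.
\end{proof}

\begin{prop}[{\cite[Proposition 26]{K}}]\label{p:poin}
Let $(C,\phi)$ and $(C',\phi')$ be signed $n$-dimensional symmetric Poincar\'e
complexes.
\begin{enumerate}
\item $\nt(C\oplus C',\phi\oplus\phi')=\nt(C,\phi)+\nt(C',\phi')$.
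\item $\nt(C,\phi)=(-1)^n\nt(C,\phi)^*+\frac{n(n+1)}2\,\chi C\,\tau(-1)$.
\item If $f:(C,\phi)\to(C',\phi')$ is a homotopy equivalence then
\[\nt(C',\phi')=\nt(C,\phi)+\nt(f)+(-1)^n\nt(f)^*.\]
\item If $f$ is a homotopy equivalence from $(C,\phi)$ to the boundary of an
$(n+1)$-dimensional symmetric complex $(D,\psi)$ then
\[\nt(C,\phi)=(-1)^{n+1}\nt(f)^*-\nt(f)+\tfrac{(n+1)(n+2)}2\,\chi D\,\tau(-1).\]
\item $\nt(C,-\phi)=\nt(C,\phi)+\chi C\,\tau(-1)$.
\item $\nt(C,\phi)$ does not depend on $\eta_C$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from proposition \ref{p:main}(5) and lemma \ref{l:hyp}(2), since
$\chi C=0$ when $n$ is odd. Parts (2), (3) and (5) follow by taking the torsions
of $\phi_0\simeq T\phi_0$, of $\phi_0'\simeq f\phi_0f^{n-*}$ and of
$(-1_C)\phi_0$. Part (6) is lemma \ref{l:hyp}(1).

For (4) put $L_r=D_{r+1}$ and $K=L^{n-*}$. The matrix \eqref{e:bdy} has the form
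in lemma \ref{l:hyp}(3), with $a=1$ and $\chi L=-\chi D$. So the boundary has
torsion $\frac{(n+1)(n+2)}2\,\chi D\,\tau(-1)$, and (3) completes the proof.
\end{proof}

\section{Computing the sign term}\label{s:sign}

In this section $R=\Z$, so that $K_1(\Z)=\{0,\tau(-1)\}$. The sign term of a
complex over a group ring is its torsion after augmentation to $\Z$, so this case
determines it. For $n=4k$ the \emph{signature} $\operatorname{sign}(C)$ is that of
the form $\phi_0$ on $H^{2k}(C;\R)$. For odd $n$ the \emph{semi-characteristic} is
\[\chi_{1/2}(C;\Q)=\sum_{r<n/2}(-1)^r\dim H_r(C;\Q).\]

\begin{prop}[{\cite[Proposition 37]{K}}]
An $n$-dimensional symmetric Poincar\'e complex over $\Z$ has
\[\nt(C,\phi)=\begin{cases}
\frac12\bigl(\operatorname{sign}(C)-(2k+1)\chi C\bigr)\,\tau(-1)&\text{if }n=4k,\\[2pt]
\chi_{1/2}(C;\Q)\,\tau(-1)&\text{if }n=4k+1,\\[2pt]
0&\text{otherwise.}\end{cases}\]
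\end{prop}

The first case is the signature formula of \cite{HKR}. We pass to real homology;
compare Farber and Turaev \cite[Theorem 4.4]{FT}, where the semi-characteristic
appears in the sign of a duality pairing on a real determinant line.

\begin{proof}
Let $\sgn:K_1(\R)=\R^\times\to\Z_2$ be the sign of the determinant. It is
injective on $K_1(\Z)$ and vanishes on every $x+(-1)^nx^*$. Let $H$ be the real
homology of $C$, with zero differential and any bases and sign. Choose a chain
equivalence $f:C\otimes\R\to H$ and put $\psi=f\phi_0f^{n-*}$. Then $\psi$ is an
isomorphism, $T\psi=\psi$, and $\sgn\nt(C,\phi)=\sgn t(\psi)$ by proposition
\ref{p:poin}(3).

Write $H=(L\oplus K)\oplus M$, where $L,K,M$ are the parts in degrees less than,
greater than and equal to $n/2$. On $L\oplus K$ the map $\psi$ has the form in
lemma \ref{l:hyp}(3). Since $M$ lies in one degree, $\beta(M,M)=0$. Additivity
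therefore gives
\[\sgn\nt(C,\phi)=\tfrac{(n+1)(n+2)}2\,\chi L+\sgn\tau(\psi|M)+\sgn\alpha_n(M)
\in\Z_2.\]
The coefficient of $\chi L$ is odd exactly when $n\equiv0,1\pmod4$. Put $b=\dim M$.

If $n$ is odd then $M=0$ and $\chi L=\chi_{1/2}(C;\Q)$, as required.

If $n=4k+2$ then $\psi|M$ is skew-symmetric and nonsingular. So $b$ is even and the
determinant is the square of a Pfaffian, and all three terms vanish.

If $n=4k$ then $\psi|M$ is symmetric, with $b^-$ negative eigenvalues say. The three
terms are $\chi L$, $b^-$ and $kb$. As $\operatorname{sign}(C)=b-2b^-$ and
$\chi C=b+2\chi L$,
\[\tfrac12\bigl(\operatorname{sign}(C)-(2k+1)\chi C\bigr)=-b^--kb-(2k+1)\chi L,\]
which is congruent to their sum mod 2.
\end{proof}

\end{document}
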